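\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate,geometry,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}[section]
\numberwithin{equation}{section}

\newcommand{\ci}{\mathrm{i}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathbf{t}}
\DeclareMathOperator*{\res}{Res}

\title{\Large\textbf{A Short Proof of Blobbed Topological Recursion\\
for Random Matrix Geometries}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Azarfar and Khalkhali that blobbed topological recursion computes the large $N$ expansion of random matrix geometries of type $(1,0)$. The Schwinger-Dyson equations are written as one product relation. Dividing this relation by the odd part of the disk amplitude continues the correlators to the spectral curve. Integrating it against the recursion kernel gives the recursion formula, blob term included. The two auxiliary hypotheses of the original proof are not needed, and we show that the remaining one-cut assumption holds at small temperature.
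\end{abstract}

\tableofcontents

\section{Introduction and basics}

In noncommutative geometry the role of a Riemannian metric is played by the Dirac operator $D$ of a \emph{real spectral triple} $(\mathcal{A},\mathcal{H},D,\gamma,J)$ \cite{Connes}. If $\mathcal{H}$ is finite dimensional and the other data are held fixed, the admissible operators $D$ form a finite dimensional vector space. An integral over metrics is then an ordinary integral against a distribution $e^{-\mathcal{S}(D)}\,dD$. Barrett \cite{Barrett} described these spaces for the \emph{matrix geometries of type $(p,q)$}, and Barrett and Glaser \cite{BG} simulated the resulting ensembles. Later developments are surveyed in \cite{HKPV}.

For type $(1,0)$ the ensemble is a multi-trace Hermitian matrix model. The main theorem of Azarfar and Khalkhali \cite[Theorem 9.1]{AK} states that the stable coefficients $\omega_{g,n}$ of its large $N$ expansion are obtained from $\omega_{0,1}$ and $\omega_{0,2}$ by \emph{blobbed topological recursion}. This is the recursion of Eynard and Orantin \cite{EO} with an additional term, introduced by Borot \cite{Borot} and developed by Borot and Shadrin \cite{BS}.

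The proof in \cite{AK} follows \cite{BEO,Borot} and has four stages. A linear loop equation is extracted from the jump of the Schwinger-Dyson equations across the cut. A quadratic loop equation comes from a second rearrangement of the same equations. Both of these are quoted from \cite{Borot}. The polar part of $\omega_{g,n}$ is then rebuilt with a local Cauchy kernel (see also \cite[Section 2.4]{BS}). Finally, the holomorphic part is found by solving a nonlocal linear problem, whose solution is assumed to be unique. Recently Borot, Giacchetto and Merkens \cite{BGM} found another route. By iterating Tutte's edge removal on stuffed maps, they prove bijectively a version of the recursion for formal series, and they convert it into residues in a separate analytic step.

In this paper the theorem is derived from one relation. Integration by parts gives
\begin{equation*}
Y_{0,1}\,Y_{g,n}=2E_{g,n}+P_{g,n}
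\end{equation*}
(Lemma \ref{lem:SDE}), where $Y_{g,n}$ is twice the correlator $W_{g,n}$ plus terms regular near the cut, $E_{g,n}$ is quadratic in lower correlators, and $P_{g,n}$ is regular near the cut. We use this relation twice. Division by $Y_{0,1}$ shows that the correlators are rational functions on the spectral curve (Proposition \ref{prop:rational}). Integration against the recursion kernel removes $P_{g,n}$ and gives the recursion (Theorem \ref{thm:main}); the two nonlocal terms which appear cancel, because the two-point interaction is symmetric.

The argument needs no boundary values on the cut, no Cauchy kernel, no uniqueness statement and no bijection. It keeps the standing one-cut assumption of \cite{AK} and drops Hypotheses 7.1 and 8.1 of that paper. The appendix, which the proof does not use, shows that the one-cut assumption holds at small temperature.

Several ingredients are known. For single-trace actions, the product form of the Schwinger-Dyson equations and the division argument can be found in the work of Eynard \cite{Eynard04}, \cite[Chapter 3]{EynardBook}. Inverting the linearized equations by an explicit kernel goes back to \cite{ACKM}. The series $\bar w_{g,n}$ below is, up to sign, the \emph{formal monodromy} of \cite{BGM}, and our identity \eqref{eq:pairing} is the analytic form of Theorems A and B there. What we add is the direct derivation.

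\section{Random matrix geometries of type \texorpdfstring{$(1,0)$}{(1,0)}}

Here $D$ acts on $\mathrm{M}_N(\C)$ as the anticommutator with a Hermitian matrix $H$, and $dD$ is the Lebesgue measure in $H$. Fix a temperature $t>0$ and put $\hbar=t/N$. The action of \cite{AK} is the finite sum
\begin{equation}
\mathcal{S}(D)=\tr F(D)-\sum_{s=1}^{\mathfrak{g}}\hbar^{4s}
\sum_{1\leqslant n_1\leqslant\dots\leqslant n_s}\hat\alpha_{n_1,\dots,n_s}\prod_{i=1}^s\tr D^{n_i},
\qquad
F(x)=\frac{1}{2t}\Big(\frac{x^2}{2}-\sum_{n=3}^d\alpha_n\frac{x^n}{n}\Big).
\end{equation}
If $H$ has eigenvalues $\lambda_i$, then $D$ has eigenvalues $\lambda_i+\lambda_j$, so
$\tr D^n=2t\hbar^{-1}\tr H^n+\sum_{0<r<n}\binom{n}{r}\tr H^r\tr H^{n-r}$. Substitution gives
\begin{equation}\label{eq:action}
-\mathcal{S}=\sum_{h\geqslant0,\ k\geqslant1}\frac{\hbar^{2h-2+k}}{k!}
\sum_{i_1,\dots,i_k}T_{h,k}(\lambda_{i_1},\dots,\lambda_{i_k})
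\end{equation}
with finitely many symmetric polynomials $T_{h,k}$, each divisible by all of its variables. The term $\tr F(D)$ produces
\begin{equation}
T_{0,1}(x)=-2tF(x),\qquad T_{0,2}(x,y)=2\big(F(x)+F(y)-F(x+y)\big).
\end{equation}
A product of $s$ traces of $D$, of which $m$ supply two traces of $H$, contributes to $T_{s+1,s+m}$. In particular, $T_{0,k}=0$ for $k\geqslant3$.

The coefficients of the $T_{h,k}$, apart from the term $-x^2/2$ of $T_{0,1}$, are called the \emph{weights}. Expectations $\E$ and joint cumulants $\kappa$ are formal power series in the weights, obtained by expanding about the Gaussian measure $\exp(-\tr H^2/2\hbar)\,dH$. With $R(x)=\sum_{\ell\geqslant0}x^{-\ell-1}\tr H^\ell$, the \emph{correlators} $W_{g,n}$ are defined by the usual topological expansion\footnote{This is 't Hooft's count \cite{tHooft}; see \cite[Section 2.3]{Borot}. In Wick's theorem, represent $T_{h,k}$ by a cell of genus $h$ with $k$ boundaries. A connected gluing of genus $g$ with $n$ marked faces, $v$ vertices, $e$ edges, and unmarked cells of total Euler characteristic $\chi$ carries the factor $N^v\hbar^{e-\chi}=t^v\hbar^{2g-2+n}$.}
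\begin{equation}\label{eq:expansion}
\kappa\big(R(x_1),\dots,R(x_n)\big)=\sum_{g\geqslant0}\hbar^{2g-2+n}\,W_{g,n}(x_1,\dots,x_n).
\end{equation}
They are symmetric. Since $\tr H^0=N$ is constant, $W_{0,1}=t/x+O(x^{-2})$, and every other $W_{g,n}$ is $O(x_i^{-2})$ in each variable. We call $(g',n')$ \emph{lower} than $(g,n)$ if $2g'+n'<2g+n$.

\section{Schwinger-Dyson equations}

Throughout, $I=\{2,\dots,n\}$, $x_I=(x_i)_{i\in I}$ and $\delta=\delta_{g,0}\delta_{n,2}$. The bracket $\langle\,\cdot\,\rangle_\xi$ extracts the coefficient of the power $-1$ in each of the variables $\xi$. By \eqref{eq:action}, the gradient of $-\mathcal{S}$ at $H$ is $A(H)$, where $A$ is the random polynomial
\begin{equation}
A(x)=\sum_{h,k}\frac{\hbar^{2h-2+k}}{(k-1)!}
\big\langle\partial_xT_{h,k}(x,\xi_2,\dots,\xi_k)\,R(\xi_2)\cdots R(\xi_k)\big\rangle_\xi .
\end{equation}

As in \cite{AK}, let $\E^\tau$ and $\kappa^\tau$ refer to the distribution multiplied by $\exp\sum_{i\in I}\tau_iR(x_i)$ and normalized. Differentiating a cumulant in $\tau_i$ adds $R(x_i)$ to its arguments. Let $\partial_\tau$ stand for $\prod_{i\in I}\partial_{\tau_i}$ at $\tau=0$. Expanding the moments in $\E^\tau[A(x)]$ into cumulants and applying $\partial_\tau$, we get
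\begin{equation}\label{eq:U}
\kappa\big(A(x),R(x_2),\dots,R(x_n)\big)=\sum_{g\geqslant0}\hbar^{2g-2+n}\,U_{g,n}(x;x_I),
\qquad
U_{g,n}=\partial_x\big(\T W_{g,n}+V_{g,n}\big).
\end{equation}
Here $\T f(x)=\langle T_{0,2}(x,\xi)f(\xi)\rangle_\xi$ acts on the first variable, and
\begin{equation}\label{eq:V}
V_{g,n}(x;x_I)=\sum_{(h,k)\neq(0,2)}\frac{1}{(k-1)!}\sum
\Big\langle T_{h,k}(x,\xi_2,\dots,\xi_k)\prod_{j=1}^rW_{f_j,|\pi_j|+|J_j|}(\xi_{\pi_j},x_{J_j})\Big\rangle_\xi .
\end{equation}
The inner sum runs over partitions $\{\pi_1,\dots,\pi_r\}$ of $\{2,\dots,k\}$, decompositions $I=J_1\sqcup\dots\sqcup J_r$ with empty parts allowed, and $f_j\geqslant0$ with $h+k-1-r+\sum_jf_j=g$. The terms with $k=1$ add up to $\delta_{n,1}T_{g,1}(x)$.

Thus $U_{g,n}$ and $V_{g,n}$ are polynomials in $x$, and $V_{0,2}=0$. For $2g-2+n>0$, the $V_{g,n}$ are the \emph{potentials for higher topologies} of \cite[Section 9]{AK}. They involve only lower correlators. Indeed, a term of \eqref{eq:V} with $k\geqslant2$ has $h>0$. The numbers $2f_j-2+|\pi_j|+|J_j|$ are at least $-1$, there are at most $k-1$ of them, and their sum is $2g+n-2h-k$. So each is at most $2g-2+n-2h$.

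Let $B(x,x')=(x-x')^{-2}$, expanded in nonnegative powers of $x$, and define
\begin{equation}\label{eq:w}
w_{g,n}=W_{g,n}+\delta B,\qquad
\bar w_{g,n}=-W_{g,n}-U_{g,n},\qquad
Y_{g,n}=w_{g,n}-\bar w_{g,n}.
\end{equation}
For $(g,n)\neq(0,1)$ put
\begin{equation}\label{eq:E}
E_{g,n}(x;x_I)=\bar w_{g-1,n+1}(x;x,x_I)
+\sideset{}{'}\sum_{f,J}w_{f,|J|+1}(x,x_J)\,\bar w_{g-f,n-|J|}(x;x_{I\setminus J}).
\end{equation}
The sum is over $0\leqslant f\leqslant g$ and $J\subseteq I$, and the prime omits $(f,J)=(0,\emptyset)$ and $(g,I)$. The first term is absent if $g=0$. Only lower correlators occur in $E_{g,n}$, and $E_{0,2}=0$.

\begin{lemma}\label{lem:SDE}
The series $Y_{0,1}^2$ is a polynomial in $x$. For $(g,n)\neq(0,1)$,
\begin{equation}\label{eq:SDE}
Y_{0,1}\,Y_{g,n}=2E_{g,n}+P_{g,n},
\end{equation}
where $P_{g,n}$ contains no negative power of $x$.
\end{lemma}

\begin{proof}
Call a series \emph{regular} if it contains no negative power of $x$. Integration by parts along the vector field $H\mapsto H^m$, $m\geqslant0$, is valid order by order in the weights and gives
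\begin{equation*}
\E\Big[\sum_{p+q=m-1}\tr H^p\tr H^q+\tr\big(H^mA(H)\big)\Big]=0 .
\end{equation*}
The left side is the coefficient of $x^{-m-1}$ in $\E[R(R+A)]$, which is therefore regular. Passing to $\E^\tau$ adds $\beta=\sum_i\tau_iB(x,x_i)$ to $A$, so $\E^\tau[R(R+A+\beta)]$ is regular. Since $\beta A$ is regular, so is
\begin{equation*}
\E^\tau\big[(R+\beta)(R+A)\big]=\kappa^\tau(R+A,R)+\big(\E^\tau[R]+\beta\big)\,\E^\tau[R+A].
\end{equation*}
Apply $-\partial_\tau$ and take the coefficient of $\hbar^{2g-3+n}$. By \eqref{eq:expansion} and \eqref{eq:U}, the result is the right side of \eqref{eq:E} without the prime. Hence $w_{0,1}\bar w_{0,1}$ is regular, and so is $E_{g,n}+w_{0,1}\bar w_{g,n}+\bar w_{0,1}w_{g,n}$ for $(g,n)\neq(0,1)$. Both claims now follow from the identity
\begin{equation*}
2\,(w_{0,1}\bar w_{g,n}+\bar w_{0,1}w_{g,n})
=(w_{0,1}+\bar w_{0,1})(w_{g,n}+\bar w_{g,n})-Y_{0,1}Y_{g,n},
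\end{equation*}
because every $w_{g,n}+\bar w_{g,n}=\delta B-U_{g,n}$ is regular.
\end{proof}

\section{Spectral curve}

We now give the weights numerical values at which the coefficients of the $W_{g,n}$ converge absolutely.\footnote{\label{fn:u}The weight of $xy$ in $T_{0,2}$, say $u/t$, is summed by moving it into the Gaussian measure. This adds $\hbar^2u\,\delta_{ij}\delta_{kl}/(t(1-u))$ to the covariance of $H_{ij}$ and $H_{kl}$. Each coefficient of the series in the other weights is thus a polynomial in $1/(1-u)$, and it can be evaluated at $u=-1$, the value in the model.} Lemma \ref{lem:SDE} stays true, since it consists of polynomial relations among these coefficients and the weights. Our only assumption is the following.

\begin{hypothesis}\label{hyp}
There is a compact convex set $\Lambda\subset\C$ such that
\begin{enumerate}[(i)]
\item each $W_{g,n}$ is the expansion at infinity of a holomorphic function on $(\C\setminus\Lambda)^n$;
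\item the polynomial $Y_{0,1}^2$ has exactly two zeros $\fa,\fb$ in $\Lambda$, and they are simple.
\end{enumerate}
\end{hypothesis}

With $\Lambda=[\fa,\fb]$, this is the one-cut regime in which \cite{AK} works. Part (i) is the holomorphy assumed there, as tameness, in Section 4.2. Part (ii) is the nonvanishing near the cut of the function $M$ of Section 6 there.

The function $M=Y_{0,1}/\sqrt{(x-\fa)(x-\fb)}$ is holomorphic off $\Lambda$, and $M^2$ is a polynomial with no zero in $\Lambda$. All zeros of $M^2$ therefore have even order, so $M$ is a polynomial. In the Joukowski variable $z$ we get
\begin{equation}\label{eq:Y01}
x(z)=\frac{\fa+\fb}{2}+\frac{\fb-\fa}{4}\Big(z+\frac1z\Big),
\qquad
Y_{0,1}=\frac{\fb-\fa}{4}\Big(z-\frac1z\Big)M(x(z)).
\end{equation}
The words \emph{even} and \emph{odd} will refer to the involution $\iota(z)=1/z$. The even rational functions of $z$ are the rational functions of $x$. The function $Y_{0,1}$ is odd, and its only zeros over $\Lambda$ are simple zeros at $z=\pm1$.

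The sphere is the disjoint union of $\Omega$, $\iota(\Omega)$ and $x^{-1}(\Lambda)$, where $\Omega=\{z:|z|>1,\ x(z)\notin\Lambda\}$ includes $\infty$. We regard the series of the previous section as functions of $z,z_i\in\Omega$, with $x_i=x(z_i)$, and set
\begin{equation}
\omega_{g,n}=w_{g,n}\,dx_1\cdots dx_n,\qquad
\hat\omega_{g,n}=\omega_{g,n}-\delta\,\frac{dz_1\,dz_2}{(z_1-z_2)^2}.
\end{equation}
Fix large $x_I$. By (i), $P_{g,n}$ is meromorphic in $x$ outside $\Lambda$, with poles at most at $\infty$ and the $x_i$. Its Laurent series on a circle separating $\Lambda$ from the $x_i$ has no negative powers, so it extends holomorphically across $\Lambda$. Thus $P_{g,n}$ is a rational function of $x$ with no pole in $\Lambda$.

Let $\mathcal{Q}$ be the space of rational $1$-forms in $z$ with poles only in $\{0,1,-1\}$.

\begin{proposition}\label{prop:rational}
Each $w_{g,n}$ is a rational function of $z_1,\dots,z_n$, and
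\begin{equation}\label{eq:sheet}
w_{g,n}(1/z,z_I)=\bar w_{g,n}(z;z_I).
\end{equation}
For $(g,n)\neq(0,1)$, we have $\hat\omega_{g,n}\in\mathcal{Q}^{\otimes n}$.
\end{proposition}

\begin{proof}
The sum $w_{g,n}+\bar w_{g,n}=\delta B-U_{g,n}$ is rational and even in $z$, so \eqref{eq:sheet} says that the difference $Y_{g,n}$ is odd. The case $(0,1)$ follows from \eqref{eq:Y01}. We continue by induction on $2g+n$, and fix large $z_I$. By the induction hypothesis,
\begin{equation}\label{eq:Ez}
E_{g,n}=w_{g-1,n+1}(z,1/z,z_I)
+\sideset{}{'}\sum_{f,J}w_{f,|J|+1}(z,z_J)\,w_{g-f,n-|J|}(1/z,z_{I\setminus J}).
\end{equation}
This is an even rational function of $z$, as the $w$'s are symmetric. Its only poles over $\Lambda$ are at $\pm1$, and their order is bounded independently of $z_I$. Hence
\begin{equation}\label{eq:divide}
Y_{g,n}=\frac{2E_{g,n}+P_{g,n}}{Y_{0,1}}
\end{equation}
is an odd rational function whose poles over $\Lambda$ have the same two properties. This proves \eqref{eq:sheet} for the fixed $z_I$.

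It remains to locate the other poles and to let $z_I$ vary. We have
\begin{equation*}
B(x,x_2)\,dx\,dx_2=\frac{dz\,dz_2}{(z-z_2)^2}-\frac{dz\,dz_2}{(zz_2-1)^2},
\end{equation*}
and $\iota^*$ exchanges the two summands. So the form $\hat\omega_{g,n}(\cdot,z_I)$ has no pole in $\Omega$, and \eqref{eq:sheet} becomes $\hat\omega_{g,n}+\iota^*\hat\omega_{g,n}=-U_{g,n}\,dx\,dx_2\cdots dx_n$. Its only pole in $\iota(\Omega)$ is therefore at $0$, of order at most $\deg_xU_{g,n}+2$. Thus it lies in a finite dimensional space $\mathcal{Q}_0\subset\mathcal{Q}$ which does not depend on $z_I$. By symmetry the same holds in each variable. Elements of $\mathcal{Q}_0$ are recovered linearly from their values at finitely many large points, and interpolating in one variable after another gives $\hat\omega_{g,n}\in\mathcal{Q}_0^{\otimes n}$.
\end{proof}

Since $E_{0,2}=0$, formula \eqref{eq:divide} shows that $Y_{0,2}$ has at most simple poles at $\pm1$. These are cancelled by the zeros of $dx$, so $\hat\omega_{0,2}$ has poles only at $0$. The fundamental bidifferential is therefore a finite sum
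\begin{equation}\label{eq:omega02}
\omega_{0,2}(z_1,z_2)=\frac{dz_1\,dz_2}{(z_1-z_2)^2}+\sum_{i,j\geqslant1}c_{ij}\,d(z_1^{-i})\,d(z_2^{-j}).
\end{equation}

\section{Blobbed topological recursion formula}

Following \cite{AK}, let $\Sigma$ be the sphere minus an open Jordan neighborhood of $0$ whose closure lies in the unit disk. Its boundary $\partial\Sigma$ is oriented clockwise. Put $\mathcal{V}_{g,n}(\zeta;z_I)=V_{g,n}(x(\zeta);x_I)\,dx_2\cdots dx_n$ and
\begin{align}
K(z,\zeta)&=\frac12\,\frac{\int_{1/\zeta}^{\zeta}\omega_{0,2}(z,\cdot)}{\omega_{0,1}(\zeta)-\omega_{0,1}(1/\zeta)},\\
\mathcal{E}_{g,n}(\zeta,1/\zeta;z_I)&=\omega_{g-1,n+1}(\zeta,1/\zeta,z_I)
+\sideset{}{'}\sum_{f,J}\omega_{f,|J|+1}(\zeta,z_J)\,\omega_{g-f,n-|J|}(1/\zeta,z_{I\setminus J}).
\end{align}
By \eqref{eq:omega02}, the integral in $K$ does not depend on the path.

\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp}. For $2g-2+n>0$ and $z$ in the interior of $\Sigma$, the random matrix geometries of type $(1,0)$ satisfy
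\begin{equation}\label{eq:BTR}
\omega_{g,n}(z,z_I)=-\frac{1}{2\pi\ci}\oint_{\partial\Sigma}\omega_{0,2}(z,\zeta)\,\mathcal{V}_{g,n}(\zeta;z_I)
+\sum_{p=\pm1}\res_{\zeta=p}K(z,\zeta)\,\mathcal{E}_{g,n}(\zeta,1/\zeta;z_I).
\end{equation}
The right side involves only lower correlators, so \eqref{eq:BTR} computes all stable $\omega_{g,n}$ from the initial data $\omega_{0,1}$ and $\omega_{0,2}$.
\end{theorem}

\begin{proof}
The last assertion was checked after \eqref{eq:V} and \eqref{eq:E}. By \eqref{eq:omega02}, the first term on the right of \eqref{eq:BTR} is $\res_{\zeta=0}\omega_{0,2}\mathcal{V}_{g,n}$. Both sides are then rational in $z$ and $z_I$, so we may take these points large. Write $x_1=x(z)$ and $x=x(\zeta)$. Let $C$ be a counterclockwise contour around $\Lambda$ which encloses no zero of $M$ and none of $x_1,\dots,x_n$, and put $\langle f\rangle=\frac{1}{2\pi\ci}\oint_Cf\,dx$.

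By \eqref{eq:omega02} and \eqref{eq:sheet}, the function
\begin{equation*}
G(\zeta)=\frac{1}{dx_1}\int_{1/\zeta}^{\zeta}\omega_{0,2}(z,\cdot)
\end{equation*}
is rational and odd, has poles only over $x_1$ and $\infty$, and satisfies $dG=Y_{0,2}(x;x_1)\,dx$. Being odd, it vanishes at $\pm1$. So $\theta=G/Y_{0,1}$ is a rational function of $x$ \emph{with no pole inside $C$}, and $K=\theta\,dx_1/(2\,dx)$. By \eqref{eq:Ez}, $\mathcal{E}_{g,n}=E_{g,n}\,dx^2\,dx_2\cdots dx_n$, and the only poles of $E_{g,n}$ inside $C$ are $\fa$ and $\fb$. As $x$ is two-to-one near $\pm1$, the second term on the right of \eqref{eq:BTR} equals $\langle\theta E_{g,n}\rangle\,dx_1\cdots dx_n$.

Now integrate \eqref{eq:SDE} against $\theta$. Since $\langle\theta P_{g,n}\rangle=0$, we get
\begin{equation*}
2\langle\theta E_{g,n}\rangle=\langle G\,Y_{g,n}\rangle .
\end{equation*}
Write $\phi=W_{0,2}(x,x_1)$ and $W=W_{g,n}(x,x_I)$. On $C$ we have $Y_{0,2}=2\phi+\partial_x\T\phi+(x-x_1)^{-2}$. Therefore, for some constant $c$,
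\begin{equation*}
Y_{g,n}=2W+U_{g,n},\qquad G=2\Phi+\Psi,\qquad
\Phi=\int_\infty^x\phi,\qquad \Psi=\T\phi+\frac{1}{x_1-x}+c .
\end{equation*}
The product $\Phi W$ is holomorphic outside $C$ and is $O(x^{-3})$, while $\Psi U_{g,n}$ is holomorphic inside $C$. Only the cross terms survive. They are
\begin{align*}
\langle\Psi W\rangle&=\langle W\,\T\phi\rangle+W_{g,n}(x_1,x_I),\\
\langle\Phi\,U_{g,n}\rangle&=-\langle\phi\,\T W\rangle-\langle\phi\,V_{g,n}\rangle,
\end{align*}
the first by Cauchy's formula and $W=O(x^{-2})$, the second by \eqref{eq:U} and integration by parts. The symmetry of $T_{0,2}$ gives $\langle W\,\T\phi\rangle=\langle\phi\,\T W\rangle$. Adding the two lines, we obtain
\begin{equation}\label{eq:pairing}
\langle\theta E_{g,n}\rangle=W_{g,n}(x_1,x_I)-\langle\phi\,V_{g,n}\rangle .
\end{equation}

Finally, $B(x,x_1)V_{g,n}$ is holomorphic inside $C$, so $\phi$ may be replaced by $w_{0,2}(x,x_1)$ in the last term. Lift $C$ to $\Omega$. By \eqref{eq:omega02}, the only pole of $\omega_{0,2}\mathcal{V}_{g,n}$ enclosed by the lift is $\zeta=0$. Hence $\langle\phi V_{g,n}\rangle\,dx_1\cdots dx_n=\res_{\zeta=0}\omega_{0,2}\mathcal{V}_{g,n}$, and \eqref{eq:pairing} is \eqref{eq:BTR}.
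\end{proof}

\appendix

\section{Small temperature}

In \cite{AK} the one-cut property is quoted from \cite{Borot} and tameness is assumed. We verify Hypothesis \ref{hyp} directly, so that Theorem \ref{thm:main} is unconditional for small $t$. The method, a perturbative solution of the Schwinger-Dyson equations, is standard (cf.\ \cite{GMS}).

\begin{proposition}
Fix the couplings $\alpha$ and $\hat\alpha$. There is $t_0>0$ such that, for $0<t<t_0$, all the series $W_{g,n}$ converge and Hypothesis \ref{hyp} holds. The same is true if the weights are fixed instead of the couplings.
\end{proposition}

\begin{proof}
Rescaling $H$ by $\sqrt t$ reduces the temperature to $1$ and multiplies the weight of a monomial of degree $\ell$ in $T_{h,k}$ by $t^{2h-2+k+\ell/2}$. If the couplings are fixed, the weight of $xy$ in $T_{0,2}$ becomes $-1$ and all other weights tend to $0$ with $t$. If the weights are fixed, all of them tend to $0$. So let $t=1$, keep the term $uxy$ in the Gaussian measure with $u\in\{-1,0\}$ (footnote \ref{fn:u}), and let $\ft$ be the vector of remaining weights. We must treat small $\ft$.

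For $3\leqslant\rho\leqslant4$, let $\mathcal{B}_\rho$ be the Banach space of series $f=\sum_{\ell\geqslant1}f_\ell x^{-\ell-1}$ with norm $\sum|f_\ell|\rho^{-\ell}$. Let $[\,\cdot\,]_-$ keep the negative powers of $x$. By Lemma \ref{lem:SDE}, $W_{0,1}$ solves the polynomial equation $[Y_{0,1}^2]_-=0$. At $\ft=0$, the coefficient of $x^{-1}$ in this equation forces $\T W_{0,1}=0$, and then $Y_{0,1}=-\sqrt{x^2-4}$. The derivative of the equation in $W_{0,1}$ is $2L$, where
\begin{equation*}
Lf=\big[Y_{0,1}(2f+\partial_x\T f)\big]_-,\qquad
Lf\big|_{\ft=0}=-2\sqrt{x^2-4}\,f+uf_1\big(x-\sqrt{x^2-4}\big).
\end{equation*}
The coefficient of $x^{-1}$ in the last expression is $2(u-1)f_1$. It determines $f_1$, and division by $\sqrt{x^2-4}$ then determines $f$. So at $\ft=0$ the operator $L$ is injective on formal series, and $L:\mathcal{B}_\rho\to x\mathcal{B}_\rho$ has an inverse bounded uniformly in $\rho$. The implicit function theorem gives a solution $W_{0,1}\in x^{-1}+\mathcal{B}_3$, holomorphic for $\ft$ in a polydisk $\Delta$ about $0$. After shrinking $\Delta$, the operator $L$ is invertible for all $\ft\in\Delta$ and all $\rho\in[3,4]$.

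For $(g,n)\neq(0,1)$, the negative part of \eqref{eq:SDE} reads
\begin{equation*}
LW_{g,n}=\big[2E_{g,n}-Y_{0,1}(\partial_xV_{g,n}+\delta B)\big]_- .
\end{equation*}
Suppose that the lower correlators are holomorphic for $\ft\in\Delta$ and $3<|x_i|\leqslant\infty$. Then so is the right side: each term has at most one factor $B$, and
\begin{equation*}
\big[f(x)B(x,x_i)\big]_-=\partial_{x_i}\frac{[f]_-(x)-[f]_-(x_i)}{x-x_i}
\end{equation*}
has no pole at $x=x_i$. Applying $L^{-1}$ for each $\rho\in(3,4]$ gives a solution $W_{g,n}$ holomorphic on the same domain. Since $L$ is injective on formal series at $\ft=0$, the equations have only one solution in formal power series in $\ft$. The functions just constructed are therefore the sums of the series in \eqref{eq:expansion}. This proves (i) with $\Lambda=\{|x|\leqslant3\}$.

The polynomial $Y_{0,1}^2$ has bounded degree, depends continuously on $\ft$, and equals $x^2-4$ at $\ft=0$. Rouch\'e's theorem gives (ii) for small $\ft$.
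\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{ACKM} J.~Ambj{\o}rn, L.~Chekhov, C.~F.~Kristjansen and Yu.~Makeenko, \emph{Matrix model calculations beyond the spherical limit}, Nuclear Phys. B \textbf{404} (1993), 127--172.

\bibitem{AK} S.~Azarfar and M.~Khalkhali, \emph{Random finite noncommutative geometries and topological recursion}, Ann. Inst. Henri Poincar\'e D \textbf{11} (2024), 409--451. Numbering follows arXiv:1906.09362.

\bibitem{Barrett} J.~W.~Barrett, \emph{Matrix geometries and fuzzy spaces as finite spectral triples}, J. Math. Phys. \textbf{56} (2015), 082301.

\bibitem{BG} J.~W.~Barrett and L.~Glaser, \emph{Monte Carlo simulations of random non-commutative geometries}, J. Phys. A \textbf{49} (2016), 245001.

\bibitem{Borot} G.~Borot, \emph{Formal multidimensional integrals, stuffed maps, and topological recursion}, Ann. Inst. Henri Poincar\'e D \textbf{1} (2014), 225--264.

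\bibitem{BEO} G.~Borot, B.~Eynard and N.~Orantin, \emph{Abstract loop equations, topological recursion and new applications}, Commun. Number Theory Phys. \textbf{9} (2015), 51--187.

\bibitem{BGM} G.~Borot, A.~Giacchetto and L.~Merkens, \emph{A bijective topological recursion for maps}, arXiv:2608.00117 (2026).

\bibitem{BS} G.~Borot and S.~Shadrin, \emph{Blobbed topological recursion: properties and applications}, Math. Proc. Cambridge Philos. Soc. \textbf{162} (2017), 39--87.

\bibitem{Connes} A.~Connes, \emph{Noncommutative geometry and reality}, J. Math. Phys. \textbf{36} (1995), 6194--6231.

\bibitem{Eynard04} B.~Eynard, \emph{Topological expansion for the 1-Hermitian matrix model correlation functions}, J. High Energy Phys. \textbf{11} (2004), 031.

\bibitem{EynardBook} B.~Eynard, \emph{Counting Surfaces}, Progress in Mathematical Physics 70, Birkh\"auser, 2016.

\bibitem{EO} B.~Eynard and N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. \textbf{1} (2007), 347--452.

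\bibitem{GMS} A.~Guionnet and E.~Maurel-Segala, \emph{Combinatorial aspects of matrix models}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{1} (2006), 241--279.

\bibitem{HKPV} H.~Hessam, M.~Khalkhali, N.~Pagliaroli and L.~S.~Verhoeven, \emph{From noncommutative geometry to random matrix theory}, J. Phys. A \textbf{55} (2022), 413002.

\bibitem{tHooft} G.~'t~Hooft, \emph{A planar diagram theory for strong interactions}, Nuclear Phys. B \textbf{72} (1974), 461--473.

\end{thebibliography}

\end{document}
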